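\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4}

\begin{document}

\title{The maximum speed and minimum energy of solitons in superfluid Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse planar solitons of the three-dimensional Bogoliubov-de Gennes equations at arbitrary scattering length, without the Andreev approximation or a gradient expansion. We prove that no exponentially localized soliton, of any amplitude, travels faster than the pair-breaking speed, and that such solitons exist at almost every speed below the Landau critical velocity. When the Landau velocity is set by pair breaking, we also prove that the amplitude and energy of a soliton have positive lower bounds which are independent of its speed. The limiting speed is then exactly the pair-breaking speed, and it is approached at nonzero energy. We verify analytically that this regime includes weak coupling, while published calculations of the collective mode extend it to unitarity.
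\end{abstract}

\maketitle

\section{Introduction}

Solitons in a Fermi superfluid are sensitive both to the order parameter and to the fermionic quasi-particles. They have been obtained numerically from the Bogoliubov-de Gennes (BdG) equations across the Bose-Einstein condensate to Bardeen-Cooper-Schrieffer (BEC-BCS) crossover~\cite{antezza,trap,liao,spuntarelli}, described by effective field theory~\cite{klimin}, and observed in experiment~\cite{ku}. In a Bose gas, a dark soliton fades away continuously as its speed $v$ approaches the sound speed $c$. A Fermi gas has a second characteristic speed, the pair-breaking speed $v_{pb}$. How fast can a soliton travel when $v_{pb}<c$, and does it still fade away?

Previous work gives different answers. Following a conjecture of Liao and Brand~\cite{liao}, Scott \emph{et al.}~\cite{scott} found in simulations that solitons decay when accelerated towards $v_{pb}$. Their energy dispersions end at finite energy, and their data suggest that the solutions disappear slightly \emph{below} $v_{pb}$. Spuntarelli \emph{et al.}~\cite{spuntarelli} instead interpreted their results as a soliton which becomes infinitesimal at the Landau velocity. The latter behaviour occurs in the analytic solution of Efimkin and Galitski~\cite{efimkin}, which is restricted to one dimension and to the Andreev approximation. In two dimensions, numerical calculations show several coexisting branches~\cite{major}, so following one branch need not reveal all the possible speeds. To our knowledge, neither the existence of moving solitons nor their speed limit has been established analytically for the three-dimensional equations.

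In this paper we prove three statements, whose terms are defined in Sec.~\ref{method}.
\begin{itemize}
\item[(A)] For any scattering length, there is no soliton with $v>v_{pb}$.
\item[(B)] For any scattering length, a soliton exists for almost every $v$ between zero and the Landau velocity $v_L$.
\item[(C)] In the pair-breaking regime, where $v_L=v_{pb}$, the amplitude and the energy per unit area of every soliton with $v<v_{pb}$ exceed positive constants which depend only on the coupling.
\end{itemize}
Hence, in the pair-breaking regime, the supremum of the soliton speeds is exactly $v_{pb}$, and no branch of solitons can shrink into the uniform gas. This regime is defined by a property of the uniform gas alone. We prove that property at weak coupling, and for the rest of the BCS side we rely on the calculation of the collective mode in Ref.~\cite{cks}.

We obtain (A) by continuing a pair-creation amplitude analytically in the energy and transverse momentum. For (B) we regard the soliton as the saddle point of a phase slip, as in the theory of Langer and Ambegaokar~\cite{langer}, and use the monotonicity argument of Struwe~\cite{struwe}. That argument has been applied to travelling waves of Gross-Pitaevskii equations in Refs.~\cite{bellazzini,delaire}. For (C) we show that the nonlinear response to a disturbance of size $\delta$ is at most of order $\delta^{3/2}$, even as the excitation gap closes.

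\section{Methodology}
\label{method}

We take an infinite, spin-balanced gas at zero temperature, with density $n$ and scattering length $a$, and set $\hbar=2m=k_f=1$. Let $x$ be the coordinate moving with the soliton at speed $v\geq0$, let $p=-i\,d/dx$, and let $s=k_y^2+k_z^2$. A travelling solution consists of an order parameter $\Delta(x)$ and Nambu density matrices $0\leq\Gamma_s\leq1$ which commute with
\begin{equation}
H_s=\begin{pmatrix}\xi-vp&\Delta(x)\\ \Delta^*(x)&-\xi-vp\end{pmatrix},\qquad \xi=p^2+s-\mu ,
\end{equation}
and satisfy the renormalized gap equation
\begin{equation}
{\cal G}(x)\equiv-\frac{\Delta(x)}{8\pi a}+\int_0^\infty\frac{ds}{4\pi}\left[\Gamma_{s,12}(x,x)+\frac{\Delta(x)}{4\sqrt s}\right]=0 .
\label{gap}
\end{equation}
The uniform gas has $\Delta=\Delta_0>0$ and two branches $\pm E-vk$, of which the lower is filled. Here $k$ is the momentum along $x$ and
\begin{equation}
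E^2=\xi^2+\Delta_0^2=(k^2+s-k_0^2)^2+v_{pb}^2(k^2+s),\qquad k_0^2=\sqrt{\mu^2+\Delta_0^2},\qquad v_{pb}^2=2(k_0^2-\mu).
\label{E}
\end{equation}

We divide the axis into cells $[j,j+1]$, write $\|f\|_j$ for the $L^2$ norm on a cell, and put $\|f\|_u=\sup_j\|f\|_j$. The local deviation from the uniform gas is
\begin{equation}
\rho_j=\|\Delta'\|_j+\max_{[j,j+1]}\big||\Delta|-\Delta_0\big| .
\end{equation}
By a \emph{soliton} we mean a solution in which the $\rho_j$ decay exponentially without all being zero, and in which the gas is in its ground state far away on both sides. That is, the asymptotic plane waves of the lower branch are filled and those of the upper branch are empty. The phase jump is arbitrary, and we call $\max_j\rho_j$ the amplitude. Statement (A) needs no further assumption about $\Gamma_s$. Elsewhere we use the usual zero-temperature filling, in which $\Gamma_s$ projects onto the negative energies of $H_s$.

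We shall also need profiles of period $L$ up to a phase, $\Delta(x+L)=e^{i\kappa L}\Delta(x)$. Their grand potential per period and unit area is
\begin{equation}
\Omega_v[\Delta]=-\frac{\|\Delta\|^2}{8\pi a}+\int_0^\infty\frac{ds}{4\pi}\left[\min_{0\leq\Gamma\leq1}{\rm Tr}\,H_s(\Gamma-\Gamma_{\rm vac})+\frac{\|\Delta\|^2}{4\sqrt s}\right],
\label{omega}
\end{equation}
where $\Gamma_{\rm vac}={\rm diag}(0,1)$. The operators act on the whole axis, while the norm and trace are taken over one period. Being a minimum of affine functions of $v$, $\Omega_v$ is concave in $v$. Its variation is $2\,{\rm Re}\int\delta\Delta^*{\cal G}\,dx$. For $\delta\Delta=i\theta\Delta$, a gauge transformation expresses the same variation as $\int\theta'J\,dx$, so that
\begin{equation}
J(x)=\int_0^\infty\frac{ds}{4\pi}\,{\rm Re\,tr}\left[\left(p-\frac v2\sigma_z\right)(\Gamma_s-\Gamma_{\rm vac})\right](x,x),\qquad J'=-2\,{\rm Im}(\Delta^*{\cal G}).
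\label{J}
\end{equation}
Thus the pair current $J$ is constant in any solution. In the uniform gas it is $J_0=-nv/2$.

For $v<v_{pb}$ and $\Delta=\Delta_0+V$, with $V=V_1+iV_2$, perturbation theory and Eq.~(\ref{J}) give the linear response
\begin{equation}
\begin{pmatrix}{\rm Re}\,{\cal G}^{(1)}\\ J^{(1)}/2\Delta_0\end{pmatrix}=M(p)\begin{pmatrix}V_1\\V_2'\end{pmatrix},\qquad
M(q)=\begin{pmatrix}4\Delta_0^2N+q^2X&-vY\\-vY&X\end{pmatrix},
\label{lin}
\end{equation}
\begin{equation}
(N,X)=\int\frac{ds\,dk}{8\pi^2}\,\frac{S\,(1,\;4k^2-v^2)}{4E_+E_-(S^2-v^2q^2)},\qquad
Y=\int\frac{ds\,dk}{8\pi^2}\,\frac{\xi_+/E_++\xi_-/E_-}{2(S^2-v^2q^2)} .
\label{NXY}
\end{equation}
The subscripts refer to the momenta $k_\pm=k\pm q/2$, and $S=E_++E_-$. The equation $\det M(q)=0$ is the standard equation for the collective mode~\cite{cks} at frequency $vq$. Accordingly, the Landau velocity $v_L$ is the supremum of the speeds $v<v_{pb}$ at which $M(q)$ is positive definite for all real $q$. Since $M$ is positive at $v=0$ and inherits the concavity of $\Omega_v$, it is positive for all $v<v_L$.

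By the \emph{pair-breaking regime} we mean that $M(q)$ is still positive definite for all real $q$ at $v=v_{pb}$. In other words, $c>v_{pb}$ and the collective mode stays above the line $v_{pb}q$. The calculations of Ref.~\cite{cks} give $v_L=\min(c,v_{pb})$, with the crossing slightly on the BEC side of unitarity.

Finally we establish the regularity of Eq.~(\ref{gap}). Throughout, $C$ denotes a constant which may change from line to line. We write $\Gamma_s=\frac12-\int G\,d\omega/2\pi$, where $G=(H_s-i\omega)^{-1}$, and put $z=s+i\omega$. Suppose that $\|\Delta\|_u\leq B$ and $v\leq v_{pb}$. At large $|z|$, the Green function for $\Delta=0$ is bounded by $C|z|^{-1/2}\exp(-|z|^{1/2}|x-y|/C)$, so each insertion of $\Delta$ in the Born series costs a factor $CB|z|^{-3/4}$. Only odd orders contribute to $G_{12}(x,x)$. Those beyond the first are $O(|z|^{-11/4})$, which is integrable over $s$ and $\omega$. The first order and the counterterm, integrated over $s$ larger than a suitable $s_0$, give $[(s_0-\mu+p^2/4-vp/2)^{1/2}-s_0^{1/2}]\Delta/8\pi$. For bounded $z$ we use
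\begin{equation}
\int_{-\omega_0}^{\omega_0}G\,d\omega=2\arctan\frac{\omega_0}{H_s}=\omega_0\left[G(\omega_0)+G(-\omega_0)\right]+G(\omega_0)f(H_s)G(-\omega_0),
\label{arctan}
\end{equation}
where $f(t)=2(t^2+\omega_0^2)\arctan(\omega_0/t)-2\omega_0t$ obeys $|f|\leq\pi\omega_0^2$. For large fixed $\omega_0$, the right-hand side has a bounded kernel by the Cauchy-Schwarz inequality. Hence
\begin{equation}
{\cal G}=\frac{\sqrt{1+p^2}}{16\pi}\,\Delta+{\cal N}[\Delta],\qquad \|{\cal N}\|_u\leq C(B).
\label{reg}
\end{equation}
Here we have used the fact that a Fourier multiplier which is bounded together with two derivatives is bounded in the norm $\|\cdot\|_u$.

If $\Delta$ converges locally in $L^2$ and $v$ converges, then so do the kernels of $G(\pm\omega_0)$. The operator $f(H_s)$ converges strongly unless zero is an eigenvalue of the limit. By dominated convergence, ${\cal N}$ converges locally in $L^2$ whenever the limit is \emph{regular}, meaning that zero is not an eigenvalue of $H_s$ for almost all $s$. Profiles which are periodic up to a phase, including constants, are regular because they have no normalizable eigenstates. Equation~(\ref{reg}) also bounds $\|\Delta'\|_u$ for solutions. Thus any sequence of solutions with $\|\Delta\|_u\leq B$ has a locally uniformly convergent subsequence. If the limit is regular, it is a solution and each $\rho_j$ converges.

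\section{Soliton decay}

To prove (A), suppose that there is a soliton with $v>v_{pb}$, and choose $\gamma>0$ such that $e^{\gamma|x|}\Delta'$ is integrable. The asymptotic wave numbers at energy $\epsilon$ are the roots of
\begin{equation}
\left[(k-v/2)^2-\alpha^2\right]\left[(k+v/2)^2-\beta^2\right]+\Delta_0^2=0,\qquad \alpha^2,\beta^2=\mu-s+v^2/4\pm\epsilon .
\end{equation}
At $\epsilon=0$ this equation is biquadratic. It has four distinct real roots when
\begin{equation}
v^2>2\left[\sqrt{(\mu-s)^2+\Delta_0^2}-(\mu-s)\right],
\label{four}
\end{equation}
which holds for small positive $s$ and for all negative $s$. The positive roots $k_1,k_2$ belong to the upper branch and the negative roots $k_3,k_4$ to the lower branch. This situation persists in an open set of physical values of $(\epsilon,s)$.

In this set, $\Gamma_s$ acts on the four scattering states of energy $\epsilon$ as a matrix between 0 and 1. In both the incoming and the outgoing basis, its diagonal elements are 1 for the lower branch and 0 for the upper branch. Such a matrix must be diagonal in both bases. Its two-dimensional range therefore consists of solutions containing only lower-branch waves at both ends. If $T$ is the transfer matrix from the plane-wave amplitudes at $-\infty$ to those at $+\infty$, it follows that $T_{14}=0$. Physically, the soliton creates no pairs.

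The asymptotic plane-wave solutions are given by Volterra series. These converge and are locally analytic in complex $(\alpha,\beta)$ as long as the roots are simple and $|{\rm Im}\,k_j|<\gamma/2$. Since $T_{14}$ vanishes on a real open set, it vanishes along any path from that set on which these two conditions hold.

To choose a path, we split the Bogoliubov amplitudes $(u,w)$ into $u_\pm=\frac12[u\pm(p-v/2)u/\alpha]$ and $w_\pm=\frac12[w\pm(p+v/2)w/\beta]$. The BdG equations become
\begin{equation}
pu_\pm=\left(\frac v2\pm\alpha\right)u_\pm\mp\frac{\Delta}{2\alpha}(w_++w_-),\qquad
pw_\pm=\left(-\frac v2\pm\beta\right)w_\pm\pm\frac{\Delta^*}{2\beta}(u_++u_-).
\label{first}
\end{equation}
For the vector $\Psi=(u_+,w_+,u_-,w_-)$, the uncoupled wave numbers are $k^0_{1,3}=v/2\pm\alpha$ and $k^0_{2,4}=-v/2\pm\beta$. After rescaling $u$ relative to $w$, the coupling is $O(|\alpha\beta|^{-1/2})$.

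We now fix a real $q$ and put $\eta=\gamma/4$. First we increase $\alpha=\beta$ to a large value, during which the roots stay real and simple by Eq.~(\ref{four}). Then we raise ${\rm Im}\,\beta$ to $\eta$. Lastly we lower ${\rm Re}\,\beta$ until $\beta=-\alpha-v+q+i\eta$. On the last two legs the $k_j^0$ are separated by at least $\min(v,\eta)$, and the coupling tends uniformly to zero as $\alpha\to\infty$. Each $k_j$ therefore stays close to $k_j^0$, and the path is allowed.

At the end of the path, $k_1^0-k_4^0=q+i\eta$ and the coupling matrix $W(x)$ in Eq.~(\ref{first}) is $O(1/\alpha)$, with $W_{14}=-\Delta/2\alpha$. Let $R(x)$ diagonalize the right-hand side of Eq.~(\ref{first}) at each $x$, with $R_{ii}=1$ and $R_{ij}=W_{ij}/(k_j^0-k_i^0)+O(\alpha^{-2})$, and let $K(x)$ be the matrix of eigenvalues. Then $\phi=R^{-1}\Psi$ obeys $\phi'=(iK-R^{-1}R')\phi$. The difference $K(x)-K(\infty)$ is $O(\alpha^{-2})(|\Delta|^2-\Delta_0^2)$, and $R^{-1}R'$ is $O(\alpha^{-1})|\Delta'|$. The Dyson series for $T$ therefore converges and gives
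\begin{equation}
0=T_{14}=-\frac{1}{2\alpha(q+i\eta)}\int\Delta'(x)\,e^{\eta x}e^{-iqx}\,dx+O(\alpha^{-2}).
\end{equation}
Letting $\alpha\to\infty$, we find that the Fourier transform of $e^{\eta x}\Delta'$ vanishes for every $q$. Hence $\Delta$ is constant, and this contradiction proves (A).

Notice that we did not use the gap equation. Every non-constant, exponentially localized profile creates pairs above $v_{pb}$, so a soliton cannot avoid decay by adjusting its shape. The reflectionless profiles of Ref.~\cite{efimkin} are not exceptions, because the Andreev approximation omits these transitions between opposite sides of the Fermi surface.

\section{Soliton localization}
\label{local}

We now derive two estimates. The first shows that a solution approaches the uniform gas exponentially away from its cores, and the second shows that each core costs energy.

The Green function $G_0$ of the uniform gas has the denominator
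\begin{equation}
D(k)=E^2-(vk+i\omega)^2=(k^2+s-k_0^2)^2+v_{pb}^2s+(v_{pb}^2-v^2)k^2+\omega^2-2iv\omega k .
\end{equation}
Put $\lambda=|z|+v_{pb}-v$. The real and imaginary parts give $C|D|\geq(k^2-k_0^2)^2+\lambda+\lambda^2$ for real $k$. A shift of $k$ by $\pm i\lambda^{1/2}/C$ changes $D$ by less than $|D|/2$ if $C$ is large. Shifting the Fourier contour, we obtain
\begin{equation}
|\partial_x^lG_0(x,y)|\leq C(1+\lambda)^{l/2}\lambda^{-1/2}e^{-\lambda^{1/2}|x-y|/C},\qquad l=0,1,
\label{G0}
\end{equation}
uniformly for $0\leq v\leq v_{pb}$.

Fix $v<v_L$, and consider a solution with $\|\Delta\|_u\leq B$ and $J=J_0$. We claim that
\begin{equation}
\rho_i\leq Cr_i^2,\qquad r_i=\sup_je^{-\gamma|i-j|}\rho_j ,
\label{quad}
\end{equation}
where $C$ and the small rate $\gamma>0$ depend on $v$ and $B$. It is enough to take $i=0$ and to choose the global phase so that $\Delta(0)\geq0$. Then $V=\Delta-\Delta_0$ is bounded, and $\|V\|_j+\|V'\|_j\leq Cr_0e^{\gamma|j|}$. Using $V$ also for the corresponding off-diagonal matrix, we have exactly
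\begin{equation}
G=G_0-G_0VG_0+G_0VGVG_0 .
\label{res}
\end{equation}

We show that the last term contributes at most $Cr_0^2e^{2\gamma|x|}$ to ${\cal G}(x)$ and $J(x)$. This factor comes from the $L^2$ norms of $G_0(x,\cdot)V$ and $VG_0(\cdot,x)$, so we only need to check the integral over $z$. For bounded $z$ we write $G_0(\omega)=G_0(0)+i\omega G_0(0)G_0(\omega)$, and use $\|\omega G\|\leq1$ and $\|\int_{-\omega_0}^{\omega_0}G\,d\omega\|\leq\pi$. Andreev levels near zero energy therefore cause no difficulty. For large $|z|$ we have $\|G\|\leq C/|z|$, and the diagonal of the kernel is $O(|z|^{-5/2})$.

The derivative in $J$ requires one more iteration of Eq.~(\ref{res}) at large $|z|$. The cubic remainder is $O(|z|^{-3})$. The term $pG_0VG_0VG_0$ is nominally $O(|z|^{-2})$. However, its diagonal vanishes by parity if we freeze $V$ at $x$ and replace $G_0$ by $[(p^2+s)\sigma_z-i\omega]^{-1}$. Since $V$ is H\"older continuous with exponent $1/2$, these replacements produce an error $O(|z|^{-9/4})$, which is integrable. The same argument, with one $V$ replaced by $\Delta_0$, shows that the linear term of $J$ converges.

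Since ${\cal G}=0$ and $J=J_0$, the linear responses ${\cal G}^{(1)}$ and $J^{(1)}$ are also bounded by $Cr_0^2e^{2\gamma|x|}$, and so is $dJ^{(1)}/dx=-2\Delta_0{\rm Im}\,{\cal G}^{(1)}$. By Eq.~(\ref{G0}), $M(q)$ is analytic in a strip around the real axis. By Eq.~(\ref{reg}), at large $q$ both $M_{11}$ and $q^2M_{22}$ equal $|q|/16\pi+O(1)$, while $qM_{12}=O(1)$. As $M$ is invertible on the real axis, Eq.~(\ref{lin}) expresses $V_1$, $V_1'$ and $V_2'$ in terms of ${\rm Re}\,{\cal G}^{(1)}$ and $(1+d/dx)J^{(1)}$ through multipliers which are bounded and analytic in a narrower strip. For small $\gamma$ these are bounded in the norm $\|e^{-3\gamma|x|}f\|_{L^2}$. Hence $\|V_1\|_0+\|V'\|_0\leq Cr_0^2$. Because $V_2(0)=0$, this proves Eq.~(\ref{quad}).

With $C$ as in Eq.~(\ref{quad}), we call $j$ a \emph{core cell} if $\rho_j\geq\delta_1\equiv1/2C$. Let $d_i$ be the distance from $i$ to the nearest core cell. The $\rho_j$ are bounded, so when $d_i$ exceeds a fixed value we have $r_i\leq\delta_1$, and hence $\rho_i\leq r_i/2$. Inserting this in the definition of $r_i$, and using $\sup_je^{-\gamma|i-j|}r_j=r_i$, gives $r_i\leq\max(r_i/2,Ce^{-\gamma d_i})$. Thus
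\begin{equation}
\rho_i\leq Ce^{-\gamma d_i}.
\label{decay}
\end{equation}
In particular, a solution without core cells is uniform.

We turn to the energy. For an arbitrary periodic profile, let $P_s[\Delta]$ be the negative-energy projector at $v=0$, and let $Q=P_s[\Delta]-P_s[\Delta_0]$. The blocks of $Q$ within the upper and lower branches satisfy $Q^2=Q_{++}-Q_{--}$, so the trace of $Q$ against the uniform Hamiltonian is ${\rm Tr}\,EQ^2$. This identity is familiar from Hartree-Fock and BCS theory~\cite{bach,frank}. Using the uniform gap equation, we find
\begin{equation}
F_0\equiv\Omega_0[\Delta]-\Omega_0[\Delta_0]=\int_0^\infty\frac{ds}{4\pi}\left[{\rm Tr}\,EQ^2+2\,{\rm Re\,Tr}\,V^*Q_{12}+\|V\|^2\int\frac{dk}{4\pi E}\right].
\end{equation}
We keep the terms containing $Q_{11}$ and $Q_{22}$, and minimize over each Fourier component of $Q_{12}$. The minimization leaves $\langle V,g(p)V\rangle$, where
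\begin{equation}
g(q)=\int\frac{ds\,dk}{8\pi^2}\left[\frac1{4E_+}+\frac1{4E_-}-\frac1S\right]=\int\frac{ds\,dk}{8\pi^2}\frac{(E_+-E_-)^2}{4E_+E_-S}\geq\frac{\min(q^2,1)}{C}.
\end{equation}
Since $E\geq\Delta_0$, we conclude that
\begin{equation}
\int_0^Lb\,dx\leq CF_0,\qquad b(x)=\int_{-1}^1|\Delta(x+y)-\Delta(x)|^2dy+\sum_{l=1,2}\int_0^1ds\int|Q_{ll}(x,y)|^2dy ,
\label{b}
\end{equation}
with $C$ independent of $L$. The result extends to rational $\kappa L/2\pi$ by using a multiple of the period, and to all $\kappa$ by continuity and Fatou's lemma.

Equation~(\ref{b}) has two consequences. Firstly, a bound on the integral of $b$ over each cell bounds $\|\Delta\|_u$. Indeed, if $\bar\Delta$ is the mean over cell $j$, the first term of $b$ bounds $\|\Delta-\bar\Delta\|_j$. Since $P\equiv P_s[\Delta]$ commutes with the Hamiltonian, $\Delta P_{22}-P_{11}\Delta=-\xi P_{12}-P_{12}\xi$. For a smooth normalized function $\varphi$ supported in the cell, this gives
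\begin{equation}
|\bar\Delta|\,|\langle\varphi,(P_{22}-P_{11})\varphi\rangle|\leq2\|\xi\varphi\|+2\|\Delta-\bar\Delta\|_j\max|\varphi| .
\end{equation}
Now $P_{22}-P_{11}=\xi/E+Q_{22}-Q_{11}$. We fix a large finite orthonormal family of rapidly oscillating $\varphi$, with $\langle\varphi,(\xi/E)\varphi\rangle\geq3/4$ for $0\leq s\leq1$. For some such $s$, the second term of $b$ bounds the sum of $|\langle\varphi,(Q_{22}-Q_{11})\varphi\rangle|^2$ over the family, whatever its size. If the family is large enough, one member has $\langle\varphi,(P_{22}-P_{11})\varphi\rangle\geq1/2$, and this bounds $\bar\Delta$.

Secondly, for any $B$ and $\delta>0$ there are $R$ and $\varepsilon>0$ such that every solution with $\|\Delta\|_u\leq B$ and $v<v_{pb}$ satisfies
\begin{equation}
\rho_j\geq\delta\quad\Longrightarrow\quad\int_{j-R}^{j+R}b\,dx\geq\varepsilon .
\label{cost}
\end{equation}
Otherwise there would be a sequence of such solutions with $\rho_0\geq\delta$, along which the integral of $b$ over every bounded interval tends to zero. By the first term of $b$, a subsequence converges to a constant $\Delta_1$. A constant is regular, so the projectors converge, and the second term of $b$ forces $|\Delta_1|=\Delta_0$. Then $\rho_0\to0$, which is a contradiction.

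\section{Soliton existence}

To prove (B), we construct a train of solitons with integer period $L\geq2$ and then let $L\to\infty$. We write $\Delta=e^{i\kappa x}\psi$, where $\kappa$ is real and $\psi$ lies in the Sobolev space $H^{1/2}$ of $L$-periodic functions. We treat both as variables in
\begin{equation}
F_v(\psi,\kappa)=\Omega_v[\Delta]-\Omega_v[\Delta_0]-J_0\kappa L .
\end{equation}
This functional is continuously differentiable by the estimates leading to Eq.~(\ref{reg}). (For the derivative in $\kappa$, the quadratic term at large $s$ is explicit and the quartic remainder is $O(|z|^{-3})$.) Stationarity in $\psi$ gives ${\cal G}=0$, so that $J$ is constant. Stationarity in $\kappa$ then gives $J=J_0$.

The uniform gas appears as a sequence of circles ${\cal C}_\ell$, one for each integer $\ell$. On ${\cal C}_\ell$, $\Delta$ is a constant of modulus $\Delta_0$, $\kappa L=2\pi\ell$, and $F_v=\pi nv\ell$. Near these circles the excitation gap is open, so $F_v$ is smooth. Its second variation is given by $M(q)$ with $q$ a multiple of $2\pi/L$, where $\Delta_0\,\delta\kappa$ is the $q=0$ component of $V_2'$. For $v<v_L$, therefore, $F_v$ rises quadratically with the distance from each circle.

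Let $e_L(v)$ be the infimum, over paths from ${\cal C}_0$ to ${\cal C}_{-1}$, of the maximum of $F_v$ on the path. This is the barrier for a phase slip, and we have just shown that it is positive. To bound it from above, take a smooth step $\chi$ which rises from 0 to 1 inside $(0,1)$, and consider
\begin{equation}
\Delta_t(x)=\Delta_0\left[1-\chi(x)+\chi(x)e^{-it}\right]\quad(0\leq x\leq L),\qquad \kappa=-t/L,\qquad 0\leq t\leq2\pi .
\end{equation}
Outside the first cell the variation of $\Delta_t$ is a pure phase rotation, so Eq.~(\ref{J}) gives
\begin{equation}
\frac{dF_v}{dt}=\int_0^1\left\{2\,{\rm Re}\left[(\partial_t\Delta_t+i\chi\Delta_t)^*{\cal G}\right]-\chi'(J-J_0)\right\}dx .
\end{equation}
By Eq.~(\ref{reg}) and the estimates following Eq.~(\ref{res}), this is bounded independently of $L$. Hence $0<e_L(v)\leq C$ on any compact interval of speeds in $(0,v_L)$.

We now apply the monotonicity argument~\cite{struwe,bellazzini}. Put $\tau=1/v$, $\Phi_\tau=\tau F_{1/\tau}$ and $h_L(\tau)=\tau e_L(1/\tau)$. Since $\Omega_v[\Delta_0]$ does not depend on $v$ below $v_{pb}$, $F_v$ is concave in $v$, which implies
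\begin{equation}
\Phi_{\tau+t}-\Phi_\tau\geq tF_0\geq0\qquad(t>0).
\label{mono}
\end{equation}
Thus $h_L$ is nondecreasing, and Fatou's lemma gives $\int\liminf_Lh_L'\,d\tau\leq C$ over each compact interval. For almost every $v<v_L$ there are consequently a constant $A$ and a sequence $L\to\infty$ along which $h_L'(\tau)\leq A$. We fix such a speed and, for the moment, one such $L$.

For small $t>0$, put $\epsilon_t=(A+2)t$. There is a path on which $\Phi_\tau\leq\Phi_{\tau+t}\leq h_L(\tau)+\epsilon_t$. Let $\Sigma_t$ be the part of this path on which $\Phi_\tau\geq h_L(\tau)-\epsilon_t$. By Eq.~(\ref{mono}),
\begin{equation}
F_0\leq2A+4\quad\mbox{on }\Sigma_t .
\label{F0}
\end{equation}
This bounds $\|\Delta\|_u$, as shown in Sec.~\ref{local}. Integrating Eq.~(\ref{reg}) from $\Delta=0$ shows that $\Omega_0$ and $\Omega_v$ both differ from $\langle\Delta,\sqrt{1+p^2}\Delta\rangle/16\pi$ by bounded amounts, so all three are bounded. Since $F_v$ is bounded on $\Sigma_t$ and $J_0\neq0$, $\kappa$ is bounded too, and hence so is $\psi$ in $H^{1/2}$.

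Within a distance $2\sqrt{\epsilon_t}$ of $\Sigma_t$ there must be a point with $|\Phi_\tau-h_L|\leq2\epsilon_t$ and $\|\nabla\Phi_\tau\|<8\sqrt{\epsilon_t}$. If there were none, the deformation lemma (Lemma 2.3 of Ref.~\cite{willem}) would give a continuous map which never raises $\Phi_\tau$, fixes the endpoints, and lowers $\Sigma_t$ to the level $h_L-\epsilon_t$. This would contradict the definition of $h_L$. At these points ${\cal N}$ is bounded in $L^2$ over a period, and is therefore precompact in $H^{-1/2}$. By Eq.~(\ref{reg}), a subsequence converges in $H^{1/2}$ as $t\to0$. The limit $\Delta_L$ is a stationary point with $F_v=e_L$ which obeys the bound (\ref{F0}).

This solution is not uniform. If it lay on ${\cal C}_\ell$, then $\ell\neq0$ because $e_L>0$. Our paths would then start on ${\cal C}_0$ and come arbitrarily close to ${\cal C}_\ell$. They would have to cross a fixed shell around ${\cal C}_\ell$ on which $F_v$ exceeds $e_L$ by a fixed amount, whereas their maxima tend to $e_L$.

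We may now let $L\to\infty$. By Eqs.~(\ref{b}) and (\ref{F0}), $\|\Delta_L\|_u$ is bounded independently of $L$, so Eq.~(\ref{decay}) holds with fixed constants. Each $\Delta_L$ has a core cell, which we translate to $j=0$. By Eq.~(\ref{cost}), the number of core cells in a period is bounded independently of $L$. Along a subsequence, finitely many of them stay at fixed positions and the others move off to infinity. Hence $\Delta_L$ converges locally to a profile with $\rho_j\leq Ce^{-\gamma|j|}$.

For this profile the continuous spectrum of $H_s$ has a gap around zero. Since $H_s$ is analytic in $s$ and invertible for large $s$, zero is an eigenvalue for only finitely many $s$. The limit is therefore regular, so it solves Eq.~(\ref{gap}) and has $\rho_0\geq\delta_1$. Its negative-energy continuum is precisely the lower branch, because $v<v_{pb}$. It is thus a soliton, and (B) is proved.

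\section{Minimum soliton energy}

Every soliton with $v<v_{pb}$ has $J=J_0$, as we see by applying Eq.~(\ref{res}) far from the core. Equation~(\ref{quad}) then bounds its amplitude from below, but the bound degenerates as $v\to v_{pb}$. To prove (C) we need an estimate which survives the closing of the excitation gap. In this section all constants are independent of $v$.

Suppose that the amplitude $\delta$ is small. By smoothing the phase, we may write $\Delta=e^{i\theta}(\Delta_0+\zeta)$, where $\theta'$, $\theta''$, $\zeta$ and $\|\zeta'\|_u$ are $O(\delta)$. We claim that the linear response (\ref{lin}) to $\tilde V=\zeta+i\Delta_0\theta$ obeys
\begin{equation}
\|{\cal G}^{(1)}\|_u+\|J^{(1)}\|_u\leq C\delta^{3/2}.
\label{32}
\end{equation}
A constant phase produces no response, so we may work in cell 0 with $\theta(0)=0$. As before, it suffices to bound the nonlinear part of the response. We divide the $z$ plane into three regions.

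Outside the square $s,|\omega|\leq1$ we have $\lambda\geq1$, and the estimates following Eq.~(\ref{res}) are uniform in $v$. Moreover, $V-\tilde V$ and its derivative are $O(\delta^2(1+|j|)^2)$ in cell $j$. This region contributes $O(\delta^2)$.

Inside the square we remove $\theta$ by the gauge transformation $e^{i\theta\sigma_z/2}$. The Hamiltonian then differs from the uniform one by a first-order differential operator whose coefficients are $O(\delta)$ on the whole axis. By Eq.~(\ref{G0}), each insertion of this operator costs a factor $C\delta/|z|$. The Born series converges for $|z|\geq\omega_0$, where $\omega_0$ is a large fixed multiple of $\delta$, and its sum obeys Eq.~(\ref{G0}) with $|z|$ in place of $\lambda$. By gauge covariance, its linear part is the response to $\tilde V$. The remainder is $O(\delta^2|z|^{-5/2})$, whose integral over $|z|\geq\omega_0$ is $O(\delta^{3/2})$.

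There remains the small square $s,|\omega|\leq\omega_0$, where levels may cross zero. Here we use Eq.~(\ref{arctan}). The kernel of $G(\pm\omega_0)$ and its first derivative are $O(\omega_0^{-1/2})$, and their $L^2$ norms in one argument are $O(\omega_0^{-3/4})$. The frequency integral is thus $O(\omega_0^{1/2})$ for each $s$, and the small square contributes $O(\delta^{3/2})$. The zeroth- and first-order terms which we subtract are $O(|z|^{-1/2})$ and $O(\delta|z|^{-3/2})$, and their integrals have the same order. This proves Eq.~(\ref{32}).

Next we invert $M$ uniformly. Before the frequency integration, each of $N$, $X$ and $vY$ is an integral over $z$ and $k$ of a polynomial of degree at most two in $k_\pm$, divided by $D(k_+)D(k_-)$. For example, $\int d\omega/[2\pi D(k_+)D(k_-)]=S/[2E_+E_-(S^2-v^2q^2)]$. At small $z$, the Fourier transform in $q$ is a sum of products of two kernels bounded as in Eq.~(\ref{G0}). Its $L^1$ norm is $O(|z|^{-3/2})$, which is integrable over $z$. On a bounded interval of $q$, therefore, $M$ is the transform of an integrable kernel which depends continuously on $v\in[0,v_{pb}]$.

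Wiener's lemma states that, if such a transform has no zero on a compact interval, its reciprocal there is also the transform of an integrable kernel~\cite{katznelson}. In the pair-breaking regime it applies to $\det M$ for every $v\in[0,v_{pb}]$, and continuity in $v$ makes the bound uniform. At large $|q|$, the small values of $D(k_+)$ and $D(k_-)$ occur at well separated $k$. The multipliers used in Sec.~\ref{local} then remain bounded and analytic in a strip of fixed width, so their derivatives are bounded. Joining the two ranges with a smooth cutoff, we obtain
\begin{equation}
\delta\leq C\left(\|{\rm Re}\,\tilde V\|_u+\|\tilde V'\|_u+\delta^2\right)\leq C\delta^{3/2}.
\end{equation}
Hence every soliton has $\delta\geq\delta_0$, with $\delta_0>0$ independent of $v$.

The energy per unit area $E_{\rm sol}$ is the excess grand-canonical energy in the rest frame of the gas. It is obtained from Eq.~(\ref{omega}) at $v=0$ by inserting the soliton's own $\Gamma_s$ in place of the minimizer. We unwind the phase jump by a gauge transformation spread over $[R,2R]$. This changes the energy by $o(1)$ as $R\to\infty$, because the distant gas is at rest. Then $V$ is square integrable, and the derivation of Eq.~(\ref{b}) applies on the whole axis. Fatou's lemma gives $\int b\,dx\leq CE_{\rm sol}$. If $E_{\rm sol}\leq1$, then $\|\Delta\|_u$ is bounded, and Eq.~(\ref{cost}) with $\delta=\delta_0$ yields $E_{\rm sol}\geq\varepsilon/C$. This completes the proof of (C).

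The exponent in Eq.~(\ref{32}) has a simple interpretation. At $v_{pb}$, a disturbance of size $\delta$ breaks pairs in a pocket of momentum space with radius of order $\delta^{1/2}$. In three dimensions its volume is too small to compete with the linear restoring force. In one dimension the volume is of order $\delta^{1/2}$, which is consistent with the vanishing solitons of Ref.~\cite{efimkin}.

Finally, we verify that weak coupling lies in the pair-breaking regime. Let $\Delta_0\to0$, so that $\mu,k_0\to1$ and $v=v_{pb}\simeq\Delta_0$. We take $q\geq0$ and put $X_0=X+v^2N$ and $Z=\int ds\,dk\,(S^2-v^2q^2)^{-1}$. Equation~(\ref{NXY}) gives, up to numerical factors,
\begin{equation}
N\lesssim Z/\Delta_0,\qquad |Y|\lesssim Z,\qquad (N,X_0)\gtrsim\int ds\,dk\,(1,k^2)\,S^{-3}.
\end{equation}
For $q\leq\Delta_0$ we have $vq\ll S$, so $Z\lesssim\int ds\,dk\,E^{-2}\lesssim1/\Delta_0$. A shell of width $\Delta_0$ around the Fermi surface gives $N,X_0\gtrsim\Delta_0^{-2}$. Thus $v^2N$ and $vY$ are $O(1)$, while $X$ and $\Delta_0^2NX$ are at least of order $\Delta_0^{-2}$, and $M$ is positive.

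For $q\geq\Delta_0$, a shell of width $q$ gives $X_0\gtrsim\max(q^{-2},q^{-1})$. Equation~(\ref{E}) expresses $E_\pm$ as lengths of three-component vectors, and the triangle inequality gives
\begin{equation}
S^2-v^2q^2\geq2(y^2+q^2k^2)+4v^2s,\qquad y=k^2+s+q^2/4-k_0^2 .
\end{equation}
If $|k|\geq2$ or $q\geq4$, then $y\gtrsim s+k^2+q^2$, and the contribution to $Z$ is $O(1/q)$. Otherwise we bound the right-hand side below by $(y^2+q^2k^2)^{3/4}(v^2s)^{1/4}$, and the integral over $s$ is $O(v^{-1/2}|qk|^{-3/4})$. Altogether $Z\lesssim\Delta_0^{-1/2}/q$, so $v^2N$ and $v|Y|$ are $O(\Delta_0^{1/2}/q)$. For small $\Delta_0$ it follows that $X\geq X_0/2$ and $qX>v|Y|$, uniformly in $q$, and $M$ is again positive.

\section{Conclusions}

We have proved that the three-dimensional BdG equations have exponentially localized planar solitons at almost every speed below the Landau velocity, and none above the pair-breaking speed. In the pair-breaking regime the two limits coincide, and the solitons keep a nonzero amplitude and energy as the limit is approached. This confirms the truncation at finite energy seen in Ref.~\cite{scott} and extends it to every branch with zero-temperature filling. It also shows that, in an infinite gas, solitons occur at speeds arbitrarily close to $v_{pb}$. An earlier endpoint in a calculation must reflect the transverse box, the numerical method or the particular branch being followed.

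Some questions remain open. We have not excluded a set of exceptional speeds of measure zero, nor treated the interval between $c$ and $v_{pb}$ on the BEC side. Our construction does not determine the shape or stability of the solitons, or whether they connect continuously to the black soliton. At intermediate coupling, the identification of the pair-breaking regime rests on the numerical results of Ref.~\cite{cks}. Within that regime, a soliton which keeps losing energy, for example in inelastic collisions, cannot remain on a branch of travelling solutions until its energy is exhausted.

\end{document}
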